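\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GF}{\mathcal{GF}^{\mathrm{nF}}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\bb}{b}
\DeclareMathOperator{\BB}{B}
\DeclareMathOperator{\cut}{cut}

\title[Bending currents]{Bending parameterization of Kleinian groups by geodesic currents}
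\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non-Fuchsian geometrically finite subgroup of $\Isom(\HH^3)$ is determined, up to conjugacy, by its abstract group and by the geodesic current that its bending defines on this group. No 3-manifold and no boundary surface is given in advance, and torsion and orientation-reversing elements are allowed. The map sending a representation to its bending current is moreover a homeomorphism from the strong deformation space onto its image. For free groups we describe this image intrinsically, by analogues of the conditions of Steinitz and Rivin for polyhedra.

This strengthens Dular's parameterization of the structures on one fixed manifold, which is an ingredient of the proof. The new ingredients are a version of Whitney's unique embedding theorem for convex hulls of limit sets, and a compactness argument for pleated surfaces that come from varying 3-manifolds.
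\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma\subset\Isom(\HH^3)$ be a geometrically finite group which is \emph{non-Fuchsian}, meaning that its limit set $\Lambda$ lies in no round circle. The boundary of the convex hull of $\Lambda$ is bent along a family of geodesics. If we record each bending line only by its two endpoints, the bending becomes an invariant measure $\beta_\Gamma$ on pairs of points of $\Lambda$. The space $\Lambda$ depends only on the abstract group and its parabolic elements, so $\beta_\Gamma$ is a \emph{geodesic current} on the group, in the sense of Bonahon~\cite{Bon91}. When the bending lines cover closed geodesics, it is just a finite list of conjugacy classes with weights.

On its face, this current carries much less information than the bending lamination. A group can be the fundamental group of several hyperbolizable manifolds, and even of infinitely many marked ones~\cite{CMc04}. The current does not specify the manifold, nor the boundary component on which a leaf lies, nor the transverse order of the leaves. For a Schottky group, it is a measure on pairs of points of a Cantor set. We show that it nevertheless determines $\Gamma$.

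\subsection*{Previous results}
Fix a compact orientable hyperbolizable 3-manifold $M$. The measured laminations on its boundary that bend some non-Fuchsian geometrically finite structure form an explicit set $\cP(M)$, found by Bonahon--Otal~\cite{BO04} and Lecuire~\cite{Lec06}. Uniqueness of the structure was proved in~\cite{BO04} for weighted multicurves, by Dular--Schlenker~\cite{DS24} in the convex co-compact case, and by Dular~\cite{Dul26} in general. Together with Lecuire's continuity and properness theorems~\cite{Lec08,Lec25}, this gives the main theorem of~\cite{Dul26}: the bending map
\[
\bb\colon\GF(M)\longrightarrow\cP(M)
\]
is a homeomorphism for the strong and the tubular topologies. There are further results for one-sided degenerate surface groups~\cite{Dul25} and on infinitesimal rigidity~\cite{DS26}. All of them compare two structures through a homeomorphism, given beforehand, which matches the two laminations.

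Rigidity from algebraic data alone is classical when the bending locus is a multicurve. Johannson's theorem~\cite{Joh79} on acylindrical pared manifolds then supplies the homeomorphism, and \cite{BO04} applies. In the same spirit, Otal~\cite{Ota92} related the realization of a finite family of words by disjoint curves on a handlebody to the planarity of an associated quotient of the Cantor set. These results do not cover irrational laminations, and they do not address continuity.

\subsection*{Main results}
A type-preserving isomorphism between geometrically finite groups induces an equivariant homeomorphism between their limit sets~\cite{Tuk85}. Our first result is an analogue of Mostow rigidity in infinite covolume.

\begin{thmintro}\label{thmA}
Let $\phi\colon\Gamma\to\Gamma'$ be a type-preserving isomorphism between non-Fuchsian geometrically finite subgroups of $\Isom(\HH^3)$. If the induced map of limit sets takes $\beta_\Gamma$ to $\beta_{\Gamma'}$, then $\phi$ is conjugation by an isometry.
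\end{thmintro}

For an abstract group $G$, let $\GF(G)$ be the space of conjugacy classes of faithful, discrete, non-Fuchsian, geometrically finite representations $G\to\Isom(\HH^3)$, with the strong topology. Each $\rho\in\GF(G)$ has a \emph{bending current} $\BB(\rho)$ on a boundary $\partial G$ which does not depend on $\rho$. Rank-one cusps contribute atoms of mass $\pi$. Let $\BC(G)$ be the set of currents on $G$ that are induced by an element of $\cP(M)$, for some manifold $M$ whose fundamental group has finite index in $G$. We give it the weak-$*$ topology, except that the mass near an atom of mass $\pi$ is only bounded from below (Definition~\ref{def:tubular}).

\begin{thmintro}\label{thmB}
For every group $G$ with $\GF(G)\neq\emptyset$, the map
\[
\BB\colon\GF(G)\longrightarrow\BC(G)
\]
is a homeomorphism.
\end{thmintro}

Thus all marked homeomorphism types are parameterized at once, including those of orbifolds and of non-orientable manifolds. In particular, convergence of the currents forces the marked homeomorphism type to stabilize.

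For a free group $G$, manifolds can also be removed from the description of the image. Given a current $\mu$ and disjoint subsets $A,A'$ of the Cantor set $\partial G$, let $\mu(A,A')$ be the mass of the pairs with one point in each. Call an open set \emph{$\mu$-connected} if $\mu(A,A')>0$ for each of its partitions into two nonempty open sets.

\begin{thmintro}\label{thmC}
Let $G$ be a free group of finite rank at least two. A current $\mu$ on $G$ is the bending current of some $\rho\in\GF(G)$, necessarily unique, if and only if:
\begin{enumerate}
\item[(i)] every atom of $\mu$ has mass at most $\pi$;
\item[(ii)] $\mu(A,\partial G-A)>2\pi$ for every clopen set $A\neq\emptyset,\partial G$;
\item[(iii)] $\partial G-\{x,y\}$ is $\mu$-connected for all $x,y\in\partial G$;
\item[(iv)] for all disjoint, nonempty, $\mu$-connected clopen sets $A_1,\dots,A_m$, the graph with an edge between $i$ and $j$ whenever $\mu(A_i,A_j)>0$ is planar.
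\end{enumerate}
\end{thmintro}

Conditions (iii) and (iv) correspond to the 3-connectedness and planarity in Steinitz's theorem. Conditions (i) and (ii) correspond to Rivin's inequalities for ideal polyhedra~\cite{Riv96}.

\subsection*{Recognizing the boundary of the convex hull}
By a theorem of Whitney~\cite{Whi32}, the edge graph of a convex polyhedron determines its faces. The topological core of this paper is a counterpart for limit sets.

\begin{thmintro}[Theorem~\ref{thm:recognition}]\label{thmD}
Let $\phi\colon\Gamma'\to\Gamma$ be a type-preserving isomorphism of torsion-free, orientation-preserving, geometrically finite groups, with $\Gamma$ non-Fuchsian. Let $f$ be a $\phi$-equivariant pleated map from the domain of discontinuity of $\Gamma'$ to $\HH^3$. If $f$ maps a co-compact sublamination of its pleating lamination onto the bending locus of $\Gamma$, then $f$ is a homeomorphism onto the boundary of the convex hull.
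\end{thmintro}

\subsection*{Strategy}
Convexity implies that the union of the limit set and the bending lines is not separated by the boundary of a face. This identifies the faces in any other planar embedding and leads to Theorem~\ref{thmD}. The idea comes from the work of Balinski~\cite{Bal61} and Tutte~\cite{Tut63} on polyhedral graphs. Peripheral circles of carpet boundaries are used in a similar way in~\cite{KK00}.

For Theorem~\ref{thmB}, suppose that $\BB(\rho_n)\to\BB(\rho)$, where $\rho_n$ uniformizes an unknown manifold $M_n$. We pleat $\partial M_n$, along the bending lamination of $\rho_n$, inside the \emph{fixed} manifold $\HH^3/\rho(G)$. Every meridian carries bending more than $2\pi$, whereas the limit has no atom of that size. Hence these surfaces can degenerate only in the cusps. Theorem~\ref{thmD} identifies their limit with the boundary of the convex core. This yields homeomorphisms $M_n\to M$ under which the laminations converge, and Dular's theorem finishes the proof. Theorem~\ref{thmA} is the injectivity in Theorem~\ref{thmB}.

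For Theorem~\ref{thmC} we use Whitehead graphs over finite subtrees, as Otal~\cite{Ota92} and Cashen--Macura~\cite{CM11} do for finite families of words. Condition (iv) gives circular orders on the leaves, and (iii) makes these orders unique up to reversal. They are then invariant enough to build a lamination on a handlebody.

\subsection*{Scope}
We use the main theorem of~\cite{Dul26} and do not reprove it. The intrinsic description of the image is obtained only for free groups. Geometrically infinite groups are not treated.

\subsection*{Organization}
Section~\ref{sec:background} fixes notation and states the results that we use. Theorem~\ref{thmD} is proved in Section~\ref{sec:recognition}, Theorems~\ref{thmA} and~\ref{thmB} in Section~\ref{sec:homeo}, and Theorem~\ref{thmC} in Section~\ref{sec:free}.

\section{Background}\label{sec:background}

Lattices are covered by Mostow--Prasad rigidity, so all groups below have infinite covolume. By a \emph{Kleinian group} we mean a non-elementary discrete group of isometries of $\HH^3$ which is torsion-free and orientation-preserving. For a space $Y$, we write $Y^{(2)}$ for the space of unordered pairs of distinct points.

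\subsection{Convex hulls and pleated surfaces}
We refer to~\cite{CEG87,EM87}. Let $\Gamma$ be non-Fuchsian and geometrically finite, and let $\CH\subset\HH^3$ be the convex hull of $\Lambda$. The surface $\partial\CH$ is the disjoint union of the \emph{bending lines} and of open totally geodesic pieces, the \emph{plaques}. The bending measure $\beta_\Gamma$ is a Radon measure on $\Lambda^{(2)}$. Its support is the set of bending lines, and its atoms have mass less than $\pi$. The union of the bending lines, or \emph{bending locus}, is compact modulo $\Gamma$. In particular, no bending line ends at a parabolic fixed point.

A map from a complete hyperbolic surface of finite area to a hyperbolic 3-manifold is \emph{pleated} if it preserves lengths of paths and is totally geodesic on the leaves and complementary regions of a geodesic lamination. We always take this \emph{pleating lamination} to be maximal, so that the complementary regions are ideal triangles. We use the same words for equivariant lifts to covers.

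\subsection{The tubular topology}
\begin{definition}\label{def:tubular}
Let $\cL$ be a locally compact, second countable, Hausdorff space. On the set of Radon measures on $\cL$ whose atoms have mass at most $\pi$, the \emph{tubular topology} is generated by the sets
\[
\{\mu:\mu(O)>t\}\quad(O\text{ open},\ t\geq0),\qquad
\{\mu:\mu(K)<t\}\quad(K\text{ compact},\ t\leq\pi).
\]
\end{definition}
This topology is second countable. A sequence $\mu_n$ tends to $\mu$ exactly when it does so weakly on the complement of the atoms of $\mu$ of mass $\pi$, and $\liminf\mu_n(O)\geq\pi$ for each neighborhood $O$ of such an atom. For measured laminations, seen as measures on geodesics of the universal cover of a surface, this is the topology introduced by Lecuire~\cite[\S2.1]{Lec25}.

\subsection{Structures on a fixed manifold}
Let $M$ be a compact orientable hyperbolizable 3-manifold, and let $\partial_0M$ be the union of its non-toroidal boundary components. Let $\GF(M)$ be the space of isotopy classes of non-Fuchsian geometrically finite metrics on its interior, with the strong topology. The bending lamination $\bb(\sigma)\in\ML(\partial_0M)$ includes the curves of the rank-one cusps with weight $\pi$. The set $\cP(M)$ consists of the $\lambda\in\ML(\partial_0M)$ such that closed leaves have weight at most $\pi$,
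\[
i(\lambda,\partial D)>2\pi\ \text{ for all essential disks }D,\qquad
\inf\{i(\lambda,\partial A):A\text{ an essential annulus}\}>0.
\]

\begin{theorem}[Dular {\cite[Theorem B]{Dul26}}, after \cite{BO04,Lec06,Lec08,Lec25,DS24}]\label{thm:dular}
The map $\bb\colon\GF(M)\to\cP(M)$ is a homeomorphism, where $\cP(M)$ has the tubular topology.
\end{theorem}

The disk and annulus conditions persist near each point of $\cP(M)$, see~\cite[\S5]{Dul26}. In particular, if $\lambda\in\cP(M)$, then $(1-\epsilon)\lambda\in\cP(M)$ for small $\epsilon>0$. Call a structure \emph{rational} if it has no rank-one cusp and the support of its bending lamination is a pants decomposition. By Theorem~\ref{thm:dular}, rational structures are dense in $\GF(M)$.

We also need three classical facts.
\begin{enumerate}
\item[(F1)] Let $\rho$ be the holonomy of $\sigma\in\GF(M)$. Discrete faithful representations $\rho_n$ converge strongly to $\rho$, up to conjugation, if and only if they are eventually the holonomies of structures $\sigma_n\to\sigma$ in $\GF(M)$. This comes from the convergence of the truncated convex cores; see~\cite[Theorem 4.1]{McM99} and~\cite[\S\S4--5]{Lec25}.
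\item[(F2)] Let $Y\subset\partial_0M$ be a union of disjoint incompressible annuli, and let $T$ be the union of the boundary tori. The pair $(M,Y\cup T)$ is \emph{pared} if every $\pi_1$-injective annulus with boundary in $Y\cup T$ is homotopic into $Y\cup T$ relative to its boundary. By the annulus theorem~\cite{Joh79}, it suffices to test embedded annuli. By Thurston's hyperbolization theorem~\cite{Mor84}, a pared manifold has a geometrically finite structure whose cusps are exactly the components of $Y\cup T$.
\item[(F3)] Suppose that a type-preserving isomorphism $\phi$ of geometrically finite Kleinian groups is induced by a homeomorphism of their domains of discontinuity. Then the resulting homeomorphism of conformal boundaries extends, after an isotopy, to a homeomorphism of the pared manifolds which induces $\phi$ (Waldhausen~\cite{Wal68}, Marden~\cite[Theorem 8.1]{Mar74}). For a non-Fuchsian group, the domain of discontinuity may be replaced by $\partial\CH$.
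\end{enumerate}

\subsection{Bending currents}\label{sec:currents}
\begin{theorem}[Floyd \cite{Flo80}, Tukia \cite{Tuk85}; see also \cite{MS13}]\label{thm:floyd}
Let $\phi\colon\Gamma'\to\Gamma$ be an isomorphism of geometrically finite Kleinian groups which sends parabolics to parabolics, and let $o\in\HH^3$. The map $\gamma o\mapsto\phi(\gamma)o$ extends continuously to an equivariant surjection $\Lambda'\to\Lambda$. Two distinct points have the same image exactly when they are the fixed points of a loxodromic element whose image is parabolic.
\end{theorem}

Suppose that $\GF(G)\neq\emptyset$. This space is metrizable: after normalizing the base point, it is a quotient of a metrizable space by the compact group $O(3)$. By Selberg's lemma, $G$ has a torsion-free normal subgroup $G_0$ of finite index which lies in all subgroups of index two. Then $\rho(G_0)$ is Kleinian for every $\rho\in\GF(G)$.

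Let $\partial G$ be the limit set of a geometrically finite representation of $G_0$ without rank-one cusps. By Theorem~\ref{thm:floyd} it is independent of the choices, and $G$ acts on it. A \emph{current} on $G$ is a $G$-invariant Radon measure on $\partial G^{(2)}$.

For $\rho\in\GF(G)$, let $\xi_\rho\colon\partial G\to\Lambda$ be the map given by Theorem~\ref{thm:floyd}. The pairs that it identifies form a closed discrete set $\cA_\rho\subset\partial G^{(2)}$, and $\xi_\rho$ induces a proper map $\partial G^{(2)}-\cA_\rho\to\Lambda^{(2)}$. Moreover,
\begin{equation}\label{eq:deep}
\text{pairs tending to }a\in\cA_\rho\text{ are sent to geodesics going arbitrarily deep into the cusp of }a.
\end{equation}
Indeed, if this cusp is generated by $z\mapsto z+1$, then the two endpoints escape to the right and to the left. Since $\xi_\rho$ is injective over the endpoints of bending lines, we can define the current
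\[
\BB(\rho)=\xi_\rho^*\beta_{\rho(G)}+\pi\sum_{a\in\cA_\rho}\delta_a .
\]
Its atoms of mass $\pi$ are exactly the points of $\cA_\rho$. It is unchanged when $\rho$ is restricted to a subgroup of finite index.

Suppose that $\rho$ is the holonomy of $\sigma\in\GF(M)$, and let $\widetilde\lambda$ be the lift of $\lambda=\bb(\sigma)$ to the boundary of the universal cover of $M$. By Theorem~\ref{thm:floyd}, each leaf of $\widetilde\lambda$ has two distinct endpoints in $\partial G$, and $\BB(\rho)$ is the image of the transverse measure under the endpoint map. We denote this image by $[\lambda]$. Thus $\BC(G)$ is the set of $G$-invariant measures of the form $[\lambda]$, where $\lambda\in\cP(M)$ and $\pi_1(M)$ is identified with a subgroup of finite index in $G$. It carries the tubular topology.

\section{Recognizing the boundary of the convex hull}\label{sec:recognition}

In this section $\Gamma$ is a non-Fuchsian geometrically finite Kleinian group. In the projective model, $K=\CH\cup\Lambda$ is a compact convex body, and $\partial K$ is a sphere. A \emph{face} is the intersection of $K$ with a support plane. The plaques are the relative interiors of the two-dimensional faces, and the boundary $\partial\Pi$ of a plaque in $\partial K$ is a Jordan curve. Let $X\subset\partial K$ be the complement of the plaques. It is the union of $\Lambda$ and the bending lines.

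\subsection{Connectivity}
\begin{lemma}\label{lem:connected}
\begin{enumerate}
\item[(a)] For each plaque $\Pi$, the set $X-\partial\Pi$ is nonempty and connected.
\item[(b)] Let $x,y\in\Lambda$, possibly equal. For each partition of $\Lambda-\{x,y\}$ into two nonempty open sets, some bending line joins one to the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be either a face, or a pair of points of $\Lambda$ which lie in no common face. Then $\partial K-Z$ is connected. The set $\Lambda-Z$ is dense in $\Lambda$. Otherwise an open subset of $\Lambda$ would lie in a circle, and iterating a loxodromic element with repelling fixed point in that subset would put all of $\Lambda$ in a circle.

We claim that $X-Z$ is connected. Suppose that $X-Z=X_1\sqcup X_2$, with both parts relatively closed. If $\Pi\not\subset Z$ is a plaque, then by convexity $\overline\Pi\cap Z$ is empty, a point, or a side of $\Pi$. Hence $\partial\Pi-Z$ is connected and nonempty. Add $\Pi$ to the part containing this set. We obtain a partition of $\partial K-Z$.

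Both new parts are closed. Indeed, suppose that points $z_n$, in plaques added to $X_1$, converge to $z\notin Z$. If $z$ is in a plaque, then $z_n$ is eventually in the same plaque. If not, a short path from $z_n$ to $z$ in $\partial K-Z$ meets the boundary of the plaque of $z_n$, so $z\in X_1$. The same holds for $X_2$. One part is therefore empty, which proves the claim. Taking $Z=\overline\Pi$ gives (a).

For (b), let $Z$ be a face containing $x$ and $y$ if there is one, and $Z=\{x,y\}$ otherwise. Suppose that $\Lambda-\{x,y\}=A_1\sqcup A_2$ contradicts the statement. Each bending line outside $Z$ has an endpoint in exactly one of the $A_i$. Let $X_i$ be the union of $A_i-Z$ and the bending lines outside $Z$ with an endpoint in $A_i$. A sequence of bending lines subconverges to a bending line or to a point of $\Lambda$, with convergence of endpoints. So both $X_i$ are closed in $X-Z$. They are nonempty because $\Lambda-Z$ is dense. This contradicts the claim.
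\end{proof}

\begin{lemma}\label{lem:splitting}
Suppose that $\Gamma$ splits nontrivially, as an amalgam or an HNN extension, over a trivial or cyclic parabolic subgroup. Suppose that every maximal parabolic subgroup fixes a vertex of the Bass--Serre tree. Then some bending line is not within bounded distance of an orbit of any vertex stabilizer.
\end{lemma}

\begin{proof}
Choose a continuous equivariant map $u$ from $\CH$ to the tree which sends each horoball of a small invariant family to a vertex. It is onto, since the action on the tree is minimal. Let $m$ be the midpoint of an edge $e$. The convex core minus its cusps is compact, so $u^{-1}(m)$ is compact modulo the stabilizer of $e$. It thus accumulates at infinity at most at one point $p$, which is parabolic. (Omit $p$ below if the stabilizer is trivial.)

Each point of $\Lambda-\{p\}$ has a convex neighborhood in $K$ which misses $u^{-1}(m)$, and so determines a side of $m$. This partitions $\Lambda-\{p\}$ into two open sets. An element which translates along a line through $e$ is loxodromic and has one fixed point in each set. By Lemma~\ref{lem:connected}(b), some bending line joins the two sets. On the other hand, the stabilizer of a vertex $v$ has an orbit in $u^{-1}(v)$. Its limit points other than $p$ therefore all lie on the side of $v$.
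\end{proof}

\subsection{The recognition theorem}
\begin{theorem}\label{thm:recognition}
Let $\Gamma'$ be a geometrically finite Kleinian group with limit set $\Lambda'$ and domain of discontinuity $\Omega'$, and let $\phi\colon\Gamma'\to\Gamma$ be a type-preserving isomorphism. Let $f\colon\Omega'\to\HH^3$ be $\phi$-equivariant, and pleated for some finite-area hyperbolic metric on $\Omega'/\Gamma'$. Suppose that the pleating lamination has an invariant sublamination $L$, compact modulo $\Gamma'$, such that $f(L)$ is the bending locus of $\Gamma$. Then $f$ is a homeomorphism onto $\partial\CH$.
\end{theorem}

\begin{proof}
Let $h\colon\Lambda'\to\Lambda$ be the homeomorphism given by Theorem~\ref{thm:floyd}. We first check that
\[
\overline f=f\cup h\colon S^2\longrightarrow\HH^3\cup S^2
\]
is continuous. Let $z_n\in\Omega'$ tend to $x\in\Lambda'$. If the $z_n$ stay in a compact set modulo $\Gamma'$, then $f(z_n)\to h(x)$ by Theorem~\ref{thm:floyd}. Otherwise we may assume that $z_n$ lies in a lift $D_n$ of a cusp neighborhood, based at a parabolic point $p_n$. The map $f$ sends $D_n$ properly into a horoball based at $h(p_n)$. If $D_n$ is constant, then $x=p_n$ and $f(z_n)\to h(x)$. If the $D_n$ are distinct, then their Euclidean diameters and those of the horoballs tend to zero, with the same conclusion.

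Consequently each pleating leaf is an arc with two distinct endpoints in $\Lambda'$, and each complementary triangle has three distinct vertices in $\Lambda'$. We deduce:
\begin{equation}\label{eq:bigon}
\text{a Jordan domain bounded by two pleating leaves with the same endpoints meets }\Lambda'.
\end{equation}
Otherwise the domain would contain a triangle, while its closure would contain only two points of $\Lambda'$.

Put $X'=\Lambda'\cup L$, so that $\overline f(X')=X$. Suppose that two distinct leaves of $L$ have the same image. Then they have the same endpoints $x,y$, and form a Jordan curve. By~\eqref{eq:bigon}, this curve partitions $\Lambda'-\{x,y\}$ into two nonempty open sets. No leaf of $L$ joins these sets. Every bending line is the image of a leaf of $L$, so applying $h$ contradicts Lemma~\ref{lem:connected}(b). Since distinct bending lines are disjoint, $\overline f\colon X'\to X$ is a bijection, hence a homeomorphism.

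Let $\Pi$ be a plaque, and let $J\subset X'$ be the Jordan curve corresponding to $\partial\Pi$. By Lemma~\ref{lem:connected}(a), one of the two disks bounded by $J$ is disjoint from $X'$. Call it $\Pi'$. It is a union of pleating leaves and triangles whose ideal points lie in $J$, so $f(\Pi')\subset\overline\Pi$.

By~\eqref{eq:bigon}, distinct leaves in $\Pi'\cup J$ have distinct pairs of endpoints. These pairs are unlinked in $J$, because the leaves are disjoint. The leaves are therefore mapped to pairwise disjoint geodesics of the plane of $\Pi$. None of these geodesics enters the image of a triangle, since it would have to cross a side. Distinct triangles in $\Pi'$ do not have the same three sides, so their images are disjoint too. Hence $\overline f$ maps the closed disk $\Pi'\cup J$ injectively into $\overline\Pi$. It is onto, being a homeomorphism on the boundary.

Let $Z$ be the union of $X'$ and all the disks $\Pi'$. Its complement is a union of components of $S^2-X'$, so $Z$ is compact. We have shown that $\overline f\colon Z\to\partial K$ is a continuous bijection. Thus $Z\subset S^2$ is homeomorphic to a sphere, and $Z=S^2$.
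\end{proof}

\section{Geometrically finite groups}\label{sec:homeo}

\subsection{Laminations and currents on a fixed manifold}
\begin{lemma}\label{lem:comparison}
Let $\lambda_n,\lambda\in\cP(M)$. Suppose that no Hausdorff accumulation point of the supports $|\lambda_n|$ crosses $\lambda$ transversely. Then $\lambda_n\to\lambda$ if and only if $[\lambda_n]\to[\lambda]$. The hypothesis holds whenever $\lambda_n\to\lambda$.
\end{lemma}

\begin{proof}
If $\lambda_n\to\lambda$, then every accumulation point contains $|\lambda|$, which gives the last assertion.

We may argue along a subsequence for which $|\lambda_n|$ converges to a geodesic lamination $L$. Give $M$ the structure with bending lamination $(1-\epsilon)\lambda$. Its limit set is $\partial G$, and we identify $\partial_0M$ with the boundary of its convex core. The leaves of $L\cup|\lambda|$ do not cross the bending locus, so their lifts to $\partial\CH$ are geodesics of $\HH^3$. Let $\cL_\infty$ be the set of these lifts.

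For large $n$, every segment of a fixed large length in a leaf of $\widetilde\lambda_n$ is close to a geodesic segment. By the local-to-global principle, these leaves are uniform quasi-geodesics. Let $\cL$ be the space formed by all of them together with $\cL_\infty$. The endpoint map $e\colon\cL\to\partial G^{(2)}$ is then continuous and proper, and it is injective on $\cL_\infty$. We have $[\lambda_n]=e_*\widetilde\lambda_n$ and $[\lambda]=e_*\widetilde\lambda$. So $\lambda_n\to\lambda$ implies $[\lambda_n]\to[\lambda]$.

For the converse, note that leaves of $\widetilde\lambda_n$ accumulate, as $n\to\infty$, only on $\cL_\infty$. Let $O\subset\cL$ be open and $K\subset O\cap\cL_\infty$ compact. For a small enough neighborhood $O'$ of $e(K)$, we eventually have $[\lambda_n](O')\leq\widetilde\lambda_n(O)$. Similarly, if $K\subset\cL$ is compact and $O'$ is any neighborhood of $e(K\cap\cL_\infty)$, then eventually $\widetilde\lambda_n(K)\leq[\lambda_n](O')$. These inequalities transfer the two conditions of Definition~\ref{def:tubular} from the currents to the laminations.
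\end{proof}

\subsection{Convergence of currents implies strong convergence}
\begin{proposition}\label{prop:main}
Let $\rho_n,\rho\in\GF(G)$ have Kleinian images, and let each $\rho_n$ be the holonomy of a rational structure on some manifold $M_n$. If $\BB(\rho_n)\to\BB(\rho)$, then a subsequence of $(\rho_n)$ converges to $\rho$ in $\GF(G)$.
\end{proposition}

\begin{proof}
Let $\rho$ be the holonomy of $\sigma\in\GF(M)$. Write $\Gamma=\rho(G)$, let $C\subset\HH^3/\Gamma$ be the convex core, and let $P\subset\partial_0M$ be the multicurve of the rank-one cusps. Then $\lambda=\bb(\sigma)=\beta+\pi P$, where $\beta$ is the bending lamination of $\partial C\cong\partial_0M-P$. Let $\lambda_n\in\cP(M_n)$ be the bending lamination of $\rho_n$.

The pairs of pants of $\partial_0M_n-|\lambda_n|$ are totally geodesic for $\rho_n$, hence $\pi_1$-injective. Let $S_n$ be obtained from $\partial_0M_n$ by removing the leaves of $\lambda_n$ which are parabolic for $\rho$. Spinning two ideal triangles in each pair of pants gives a hyperbolic metric on $S_n$ and a pleated map
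\[
f_n\colon S_n\longrightarrow C,
\]
in the homotopy class determined by $\pi_1(M_n)=G$, which takes the remaining leaves to closed geodesics. The area of $S_n$ is $-4\pi\chi(G)$. The weighted lifts of these closed geodesics form the image under $\xi_\rho$ of the restriction of $\BB(\rho_n)$ to $\partial G^{(2)}-\cA_\rho$. Hence
\begin{equation}\label{eq:weak}
(f_n)_*\lambda_n\longrightarrow\beta_\Gamma\quad\text{weakly, as measures on the geodesics of }\HH^3.
\end{equation}

\smallskip
\textbf{Step 1: no degeneration over compact sets.}
We claim that, for each compact $K\subset C$, the injectivity radius of $S_n$ on $f_n^{-1}(K)$ is bounded below independently of $n$.

Otherwise, along a subsequence, there are essential simple loops $m_n\subset S_n$ which meet $f_n^{-1}(K)$ and whose lengths tend to zero. Their images are eventually null-homotopic. By Dehn's lemma $m_n$ bounds an essential disk in $M_n$, so $i(\lambda_n,m_n)>2\pi$. The loop $m_n$ lifts to a closed loop in the universal cover of $M_n$. The image of this lift in $\HH^3$ has diameter tending to zero, and we may assume that it converges to a point $z$.

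Leaves are mapped isometrically to geodesics, and $m_n$ lies deep in a collar. So no lifted leaf passes twice through this lifted collar. Thus $(f_n)_*\lambda_n$ eventually gives mass more than $2\pi$ to the geodesics meeting any given ball about $z$. By~\eqref{eq:weak}, the geodesics through $z$ have $\beta_\Gamma$-mass at least $2\pi$. But at most one bending line contains $z$, and its mass is less than $\pi$. This proves the claim.

\smallskip
\textbf{Step 2: the limit surface.}
Pass to a subsequence along which $S_n$ converges geometrically to a finite-area surface, obtained by pinching a multicurve. The maps $f_n$ are 1-Lipschitz. After a further extraction, on each component of the limit they either converge or leave every compact set. Let $F$ be the union of the components of the first kind.

We obtain almost isometric embeddings $j_n$ of larger and larger compact subsets of $F$ into $S_n$, such that $f_n\circ j_n$ converges to a pleated map $f\colon F\to C$. By Step~1, for each compact $K\subset C$ there is a compact $F_K\subset F$ with
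\begin{equation}\label{eq:proper}
f_n^{-1}(K)\subset j_n(F_K)\quad\text{for large }n.
\end{equation}
In particular $f$ is proper.

By~\eqref{eq:weak}, the measured laminations $j_n^*\lambda_n$ have locally bounded length. We may assume that they converge to a measured lamination $\lambda'$ contained in the pleating lamination of $f$. By~\eqref{eq:weak} and~\eqref{eq:proper}, $f_*\lambda'=\beta$. Since $f$ is proper, $|\lambda'|$ is compact and $f(|\lambda'|)=|\beta|$.

Take for $K$ the complement in $C$ of small cusp neighborhoods. Let $F_0\subset F$ be a compact core, bounded by short horocycles, whose interior contains $F_K\cup|\lambda'|$. Fix a large $n$, and let $Y_n$ be the closure of $\partial_0M_n-j_n(F_0)$. It has the following properties.
\begin{enumerate}
\item[(a)] \emph{Each curve of $\partial Y_n$ is nontrivial in $G$.} It is essential in $\partial_0M_n$ and its intersection number with $\lambda_n$ tends to zero, so the disk condition applies.
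\item[(b)] \emph{Each component of $Y_n$ has nonempty boundary, and its fundamental group maps into a parabolic subgroup of $\Gamma$.} Indeed $f_n$ maps it into a cusp. It is not closed, because each component of $\partial_0M_n$ contains a $\pi_1$-injective pair of pants.
\item[(c)] \emph{Each rank-one maximal parabolic subgroup of $\Gamma$ contains a conjugate of a curve of $\partial Y_n$.} Indeed $\BB(\rho_n)$ has positive mass near the corresponding point of $\cA_\rho$. By~\eqref{eq:deep}, some leaf of $\lambda_n$ is parabolic in this cusp or is mapped deep into it. Such a leaf meets $Y_n$, and (b) applies.
\end{enumerate}

\smallskip
\textbf{Step 3: $Y_n$ defines a pared structure on $M_n$.}
Suppose that $M_n$ contains an embedded essential disk or annulus with boundary in the interior of $Y_n$. By (b), it splits $\Gamma$ nontrivially over a trivial or cyclic parabolic subgroup. It is disjoint from the boundary tori and from $j_n(F_0)$. Hence the rank-two parabolic subgroups, and the images of the fundamental groups of the components of $F_0$, fix vertices of the Bass--Serre tree. By (a) and (c), so do the rank-one parabolic subgroups.

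The maps $f$ and $f_n\circ j_n$ are homotopic on $F_0$, and $f(|\lambda'|)=|\beta|$. So every bending line is within bounded distance of an orbit of a vertex stabilizer. This contradicts Lemma~\ref{lem:splitting}, and there is no such disk or annulus.

It follows that $Y_n$ is incompressible. By (a) and (b), it is a union of annuli. Let $T_n$ be the union of the boundary tori of $M_n$. No essential annulus has both ends in $T_n$, since $M_n$ is hyperbolizable. Suppose that an incompressible annulus $A$ joins $Y_n$ to a torus $T'$. Then the frontier of a regular neighborhood of $A\cup T'$ is an essential annulus with boundary in $Y_n$, which was excluded. Finally, an incompressible annulus with boundary in $Y_n$ that is parallel into $\partial_0M_n$ is parallel into $Y_n$, because the components of $F_0$ have negative Euler characteristic. Thus $(M_n,Y_n\cup T_n)$ is pared.

\smallskip
\textbf{Step 4: identification of the manifolds.}
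By (F2), this pared manifold is uniformized by a geometrically finite group $\Gamma'$. By (b) and (c), the isomorphism $\Gamma'\cong G\cong\Gamma$ is type-preserving. The embedding $j_n$ identifies $\Omega'/\Gamma'$ with $F$. The map $f$ has an equivariant lift $\Omega'\to\HH^3$, which we choose close over $F_0$ to the equivariant lift of $f_n$.

Apply Theorem~\ref{thm:recognition}, with $L$ the preimage of $|\lambda'|$. It shows that this lift is a homeomorphism onto $\partial\CH$. By (F3), there is a homeomorphism $M_n\to M$ which induces the identity of $G$ and equals $f\circ j_n^{-1}$ on $j_n(F_0)$. We use it to identify $M_n$ with $M$. It may reverse orientation, which is harmless since conjugacy is taken in $\Isom(\HH^3)$.

\smallskip
\textbf{Step 5: convergence of the laminations.}
Now $\lambda_n\in\cP(M)$, and $Y_n=Y$ is a fixed annular neighborhood of $P$. Outside $Y$, the metrics of $S_n$ converge, and so do the equivariant lifts of $f_n$. Every leaf of $\beta$ is a limit of leaves of $\lambda_n$. Hence no Hausdorff accumulation point of $|\lambda_n|$ crosses $\beta$.

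Suppose that one crosses a component $c$ of $P$. In the universal cover of $\partial_0M$, there are then leaves of $\lambda_n$ which cross a fixed lift $\widetilde c$, and whose endpoints stay away from those of $\widetilde c$. The metrics converge on both sides of $c$. So the geodesic representatives of these leaves for $S_n$ enter and leave the lift of $Y$ around $\widetilde c$ through fixed compact sets. The lifts of $f_n$ are bounded on these sets and isometric on leaves. The crossing arcs therefore have bounded length. This is impossible, since $c$ is being pinched in $S_n$.

By Lemma~\ref{lem:comparison}, $\lambda_n\to\lambda$ in $\cP(M)$. Theorem~\ref{thm:dular} gives $\rho_n\to\rho$.
\end{proof}

\subsection{Proof of Theorems~\ref{thmA} and~\ref{thmB}}
Let $G_0$ be as in Section~\ref{sec:currents}. A sequence $\rho_n$ converges to $\rho$ in $\GF(G)$ if and only if the restrictions to $G_0$ converge strongly, up to conjugation, to $\rho|_{G_0}$. For the nontrivial direction, choose four $\rho$-loxodromic elements of $G_0$ whose attracting fixed points are not on a circle. For $g\in G$, the isometry $\rho_n(g)$ sends their attracting fixed points to those of their conjugates by $g$. So it converges to $\rho(g)$. Geometric convergence then follows coset by coset.

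\begin{proof}[Proof of Theorem~\ref{thmB}]
Continuity of $\BB$ follows by restricting to $G_0$ and applying (F1), Theorem~\ref{thm:dular} and Lemma~\ref{lem:comparison}.

Suppose that $\BB(\rho_n)\to\BB(\rho)$. Rational structures are dense, $\BB$ is continuous, and the tubular topology is first countable. So there are holonomies $\rho'_n$ of rational structures, within distance $1/n$ of $\rho_n|_{G_0}$, such that $\BB(\rho'_n)\to\BB(\rho)$. Proposition~\ref{prop:main} applies to every subsequence and gives $\rho'_n\to\rho|_{G_0}$. Hence $\rho_n\to\rho$. Applied to constant sequences, this shows that $\BB$ is injective. Thus $\BB$ is a homeomorphism onto its image.

Let $\mu\in\BC(G)$. By Theorem~\ref{thm:dular}, it is the bending current of a representation of a subgroup of finite index, which we may take to be normal. A finite normal subgroup of a non-Fuchsian group fixes the limit set pointwise, so it is trivial. Surjectivity now follows from Lemma~\ref{lem:extension} below, whose proof uses only injectivity.
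\end{proof}

\begin{lemma}\label{lem:extension}
Let $G$ have no nontrivial finite normal subgroup, and let $H\subset G$ be normal of finite index. If $\rho\in\GF(H)$ and $\BB(\rho)$ is $G$-invariant, then $\rho$ extends to an element of $\GF(G)$.
\end{lemma}

\begin{proof}
For $g\in G$, the representation $a\mapsto\rho(gag^{-1})$ of $H$ has the same bending current as $\rho$. It is therefore the conjugate of $\rho$ by an isometry $\rho(g)$. This isometry is unique, since $\rho(H)$ has trivial centralizer. We obtain a homomorphism extending $\rho$. Its kernel is finite, hence trivial, and its image contains $\rho(H)$ with finite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The inclusion of $\Gamma$ and the representation $\phi$ have the same rank-one cusps and the same bending measure. So they have the same bending current, and they are conjugate by Theorem~\ref{thmB}.
\end{proof}

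\begin{remark}
The topology is already determined by the support. Suppose that, in Theorem~\ref{thmA}, the boundary map only takes the set of bending lines onto the set of bending lines, and that the groups are Kleinian. Then $\phi$ is induced by a homeomorphism of the pared manifolds. Indeed, Steps 1--4 use only two properties of the limit in~\eqref{eq:weak}: its support is the set of bending lines, and its atoms have mass less than $\pi$. They therefore apply to rational approximations of $\phi$.
\end{remark}

\section{Free groups}\label{sec:free}

In this section $G$ is free of rank $r\geq2$, and we prove Theorem~\ref{thmC}. We call the elements of the support of $\mu$ its \emph{leaves}, and write $\cut(A)=\mu(A,\partial G-A)$.

\subsection{Necessity of the conditions}
Let $\mu=\BB(\rho)$. Condition (i) is clear. After passing to a subgroup of index at most two, $\mu=[\lambda]$ for some $\lambda\in\cP(M)$. Consider the convex co-compact structure with bending lamination $(1-\epsilon)\lambda$. Its limit set is $\partial G$, and its bending measure is $(1-\epsilon)\mu$. Lemma~\ref{lem:connected}(b) gives (iii).

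For (iv), let $X_i\subset\partial K$ be the union of $A_i$ and the bending lines with both endpoints in $A_i$. These sets are disjoint, compact and connected. For each edge of the graph, choose a bending line joining the corresponding sets. The chosen lines are disjoint from each other and from the $X_i$. After thickening the $X_i$ to small disjoint connected subsurfaces, we see that the graph is a minor of a graph drawn on $\partial K$.

For (ii), call a bending line \emph{crossing} if it joins $A$ to its complement. The crossing lines form a nonempty compact open subset of the space of bending lines. Each plaque has a finite, even number of crossing sides. Pair these consecutively, and join their Euclidean midpoints by segments, in the projective model. Near a crossing line all bending lines are crossing, and each thin plaque between two of them has exactly two crossing sides. So the midpoints and segments form a compact 1-manifold in $\partial\CH$. It meets each crossing line once and meets no other bending line.

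A component of this 1-manifold is essential in $\partial\CH$, since it separates the endpoints of a bending line. Its geodesic representative is a closed curve in $\HH^3$, whose total curvature is at most its bending. By Fenchel's inequality, this bending is at least $2\pi$. Hence $(1-\epsilon)\cut(A)\geq2\pi$, which gives (ii).

\subsection{Whitehead graphs}
From now on $\mu$ satisfies (i)--(iv). A basis of $G$ gives a Cayley tree. An oriented edge $e$ determines the \emph{half-space} $H_e\subset\partial G$ towards which it points. Let $\cL_e$ be the compact set of leaves with exactly one endpoint in $H_e$. By (i) and (ii), it has at least three elements.

For a finite subtree $t$, let $W(t)$ be the graph whose vertices are the half-spaces of the edges leaving $t$. Two of them are adjacent when a leaf joins them. For $t=\{1\}$ this is the Whitehead graph, whose vertices correspond to the generators and their inverses.

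\begin{lemma}\label{lem:basis}
There is a basis for which $W(\{1\})$ is connected and has no cut vertex. For such a basis there is $\eta>0$ such that $\mu(A,A')\geq\eta$ for every partition of a half-space into two nonempty clopen sets.
\end{lemma}

\begin{proof}
The graph is connected for every basis, by (ii). Let $\|\mu\|$ be the sum of $\cut(H_a)$ over the generators $a$. Suppose that $H_a$ is a cut vertex, where $a$ is a generator or an inverse. Let $Z$ be the union of the vertices in a component of $W(\{1\})-H_a$ which does not contain $H_{a^{-1}}$. The corresponding Whitehead move changes $\|\mu\|$ by
\[
\cut(Z\cup H_a)-\cut(H_a)=-\cut(Z)<-2\pi .
\]
The left-hand side is Whitehead's formula for the change in length of cyclic words~\cite[\S I.4]{LS77}. It extends to currents by continuity and the density of weighted cyclic words~\cite{Bon91}. Since $\|\mu\|\geq0$, finitely many moves give the required basis.

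Given a partition of a half-space, choose a minimal half-space inside it which meets both parts. Each of its $2r-1$ immediate sub-half-spaces lies in one part. Together they form a translate of $W(\{1\})$ minus a vertex, which is connected. So we may take for $\eta$ the least mass of an edge of $W(\{1\})$.
\end{proof}

Fix this basis. A \emph{stage} is a pair $(t,E)$, where $t$ is a finite subtree and $E$ is a finite set of leaves passing through $t$ which represents every edge of $W(t)$. Let $W(t,E)$ be the multigraph with the vertices of $W(t)$ and edge set $E$. It is planar, by (iv) and Lemma~\ref{lem:basis}.

For every oriented edge $e$ meeting $t$, the vertices contained in $H_e$ span a connected subgraph of $W(t,E)$. This follows by induction on the number of vertices of $t$ beyond $e$, since $W(\{1\})$ has no cut vertex. In particular $W(t,E)$ is 2-connected.

Both sides of $e$ span connected subgraphs. So, in any embedding of $W(t,E)$ in the oriented sphere, they are separated by a Jordan curve that crosses each edge of $E\cap\cL_e$ once. Orient this curve as the boundary of the side of $H_e$. It gives a circular order on $E\cap\cL_e$, which is reversed when $e$ is reversed.

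\subsection{Circular orders}
A \emph{planar structure} is a choice of circular order on each $\cL_e$ which, at every stage, is induced by an embedding.

\begin{lemma}\label{lem:orders}
There are exactly two planar structures, and each is the reverse of the other. For each of them, the orientation of a triple of distinct leaves of $\cL_e$ is a locally constant function of the triple.
\end{lemma}

\begin{proof}
Stages are directed by inclusion. By contraction and deletion, an embedding at one stage induces embeddings at smaller stages, with the same circular orders. Each stage has a finite nonempty set of systems of orders. So a planar structure exists by compactness.

Let $\tau$ and $\tau'$ be triples of distinct leaves in $\cL_e$ and $\cL_{e'}$. We claim that, if $t$ is a large enough ball and $E\supset\tau\cup\tau'$, then their relative orientation is the same in all embeddings of $W(t,E)$. This gives uniqueness up to reversal.

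By Whitney's theorem (\cite{Whi33}, \cite[\S2.6]{MT01}), two embeddings of a 2-connected loopless graph in the sphere differ by a homeomorphism and a sequence of \emph{flips}. A flip reflects one side of a Jordan curve that meets the graph in exactly two vertices.

We first show that, for large $t$, no such curve has two leaves of $\tau\cup\tau'$ on each side. Suppose otherwise, for a sequence of balls exhausting the tree. We may assume that the two vertices on the curve shrink to points $x,y\in\partial G$. A half-space which avoids $x$ and $y$ eventually spans a connected subgraph disjoint from the curve, so it lies on one side. A diagonal extraction gives a partition of $\partial G-\{x,y\}$ into two open sets. No leaf joins them, because $E$ represents every edge of $W(t)$. Both are nonempty, because one of any two distinct leaves has an endpoint outside $\{x,y\}$. This contradicts (iii).

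Thus, up to a global reflection, each flip reflects a side containing at most one leaf of $\tau\cup\tau'$. Join the endpoints of the three leaves of $\tau$ by a minimal tree on each side of $e$. This gives a theta-graph whose three arcs each contain one leaf of $\tau$, and whose embedding determines the orientation of $\tau$. When a theta-graph is separated at two points, one side is empty or is a subpath of one arc. Here this must be the reflected side, as the other contains two leaves of $\tau$. So the flip preserves the orientation of $\tau$, and likewise that of $\tau'$. The claim follows.

For local constancy, take for $\tau'$ a translate of $\tau$ with no leaf in common with it, and fix $t$ as in the claim. The leaves of a triple $\widehat\tau$ close to $\tau$ are parallel in $W(t,E)$ to those of $\tau$. Exchanging these parallel edges turns an embedding into another one, and does not affect $\tau'$. By the claim, $\widehat\tau$ and $\tau$ have the same orientation.
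\end{proof}

\subsection{Sufficiency of the conditions}
Fix a planar structure. By Lemma~\ref{lem:orders}, its stabilizer $G^+$ has index at most two in $G$. We construct a handlebody $M$ with fundamental group $G^+$ and a lamination $\lambda\in\cP(M)$ with $[\lambda]=\mu$.

\smallskip
\textbf{The lamination.}
By Lemma~\ref{lem:orders}, the open order intervals of $\cL_e$ are open sets. They have positive mass when nonempty. The distribution function of $\mu$ for the circular order therefore identifies $\cL_e$, up to null sets, with a circle $c_e$ of length $\mu(\cL_e)$. Atoms are replaced by intervals.

Let $v$ be a vertex of the tree, and let $S_v$ be an oriented sphere with $2r$ holes. At each stage $(\{v\},E)$, the leaves of $E$ are realized by disjoint arcs of $S_v$ joining distinct holes. The circular orders determine this realization up to homeomorphism. The number of isotopy classes of these arcs is bounded in terms of $r$. Hence the leaves through $v$ fall into finitely many parallel families. Each family is an order interval at both ends, and the two orders on it are opposite.

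Replace each family by a foliated rectangle whose width is its mass. The ends of the rectangles fill the circles $c_e$. Glue the surfaces $S_v$ along these circles, attach a disk along each circle, and fill in a ball at each vertex. The group $G^+$ acts freely on the tree, so this can be done equivariantly. The quotient is an orientable handlebody $M$ with $\pi_1(M)=G^+$.

The rectangles define a measured lamination $\lambda$ on $\partial M$. Its leaves never cross the same disk twice in succession, so straightening them does not change their itineraries. Each rectangle matches the points of its two ends that correspond to the same leaf of $\mu$. Hence the image of the transverse measure of $\widetilde\lambda$ under the endpoint map is $\mu$.

\smallskip
\textbf{Weights and disks.}
A closed leaf of weight $w$ gives an atom of mass at least $w$, so $w\leq\pi$ by (i). A lift of an essential disk $D$ partitions $\partial G$ into two nonempty clopen sets. Every leaf joining them crosses the lift of $\partial D$. By (ii), $i(\lambda,\partial D)>2\pi$.

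\smallskip
\textbf{Annuli.}
Suppose that essential annuli $A_n$, with cores $g_n\in G^+$, satisfy $i(\lambda,\partial A_n)\to0$. A lift of $A_n$ partitions the complement in $\partial G$ of the fixed points of $g_n$ into two nonempty $g_n$-invariant open sets. Modulo $\langle g_n\rangle$, the leaves joining these sets have mass at most $i(\lambda,\partial A_n)$.

Consider the half-spaces of the edges leaving the axis of $g_n$. Each is disjoint from its translates by $\langle g_n\rangle$. By Lemma~\ref{lem:basis}, for large $n$ each lies in one of the two sets. If $H,H'$ lie in different sets, then $\mu(H,H')\leq i(\lambda,\partial A_n)$.

Two such half-spaces in different sets are attached at equal or adjacent vertices of the axis. Translate one of these vertices to the identity. Along a subsequence, the axes converge to a line with endpoints $x,y$. The partitions converge to a partition of $\partial G-\{x,y\}$ into two nonempty open sets with no mass between them. This contradicts (iii).

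\smallskip
Thus $\lambda\in\cP(M)$. By Theorem~\ref{thm:dular}, $\mu$ is the bending current of an element of $\GF(G^+)$. This representation extends to $G$ by Lemma~\ref{lem:extension}, and it is unique by Theorem~\ref{thmB}. This proves Theorem~\ref{thmC}.\qed

\begin{thebibliography}{McM99}

\bibitem[Bal61]{Bal61} M. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. 11 (1961), 431--434.

\bibitem[Bon91]{Bon91} F. Bonahon, \emph{Geodesic currents on negatively curved groups}, in Arboreal group theory, MSRI Publ. 19, Springer, 1991, 143--168.

\bibitem[BO04]{BO04} F. Bonahon and J.-P. Otal, \emph{Laminations mesur\'ees de plissage des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 160 (2004), 1013--1055.

\bibitem[CEG87]{CEG87} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, in London Math. Soc. Lecture Note Ser. 111, 1987, 3--92.

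\bibitem[CM04]{CMc04} R. Canary and D. McCullough, \emph{Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups}, Mem. Amer. Math. Soc. 172 (2004).

\bibitem[CM11]{CM11} C. Cashen and N. Macura, \emph{Line patterns in free groups}, Geom. Topol. 15 (2011), 1419--1475.

\bibitem[Dul25]{Dul25} B. Dular, \emph{Bending parameterization of one-sided degenerate Kleinian surface groups}, arXiv:2504.19891.

\bibitem[Dul26]{Dul26} B. Dular, \emph{Bending parameterization of geometrically finite hyperbolic manifolds}, arXiv:2609.29450.

\bibitem[DS24]{DS24} B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by their pleating lamination}, arXiv:2403.10090, to appear in Ann. of Math.

\bibitem[DS26]{DS26} B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core}, arXiv:2612.00396.

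\bibitem[EM87]{EM87} D. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, in London Math. Soc. Lecture Note Ser. 111, 1987, 113--253.

\bibitem[Flo80]{Flo80} W. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980), 205--218.

\bibitem[Joh79]{Joh79} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[KK00]{KK00} M. Kapovich and B. Kleiner, \emph{Hyperbolic groups with low-dimensional boundary}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 647--669.

\bibitem[Lec06]{Lec06} C. Lecuire, \emph{Plissage des vari\'et\'es hyperboliques de dimension 3}, Invent. Math. 164 (2006), 85--141.

\bibitem[Lec08]{Lec08} C. Lecuire, \emph{Continuity of the bending map}, Ann. Fac. Sci. Toulouse Math. 17 (2008), 93--119.

\bibitem[Lec25]{Lec25} C. Lecuire, \emph{Properness of the bending map}, arXiv:2510.07087.

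\bibitem[LS77]{LS77} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mar74]{Mar74} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. 99 (1974), 383--462.

\bibitem[McM99]{McM99} C. McMullen, \emph{Hausdorff dimension and conformal dynamics I: Strong convergence of Kleinian groups}, J. Differential Geom. 51 (1999), 471--515.

\bibitem[MS13]{MS13} M. Mj and C. Series, \emph{Limits of limit sets I}, Geom. Dedicata 167 (2013), 35--67.

\bibitem[MT01]{MT01} B. Mohar and C. Thomassen, \emph{Graphs on surfaces}, Johns Hopkins University Press, 2001.

\bibitem[Mor84]{Mor84} J. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith conjecture, Academic Press, 1984, 37--125.

\bibitem[Ota92]{Ota92} J.-P. Otal, \emph{Certaines relations d'\'equivalence sur l'ensemble des bouts d'un groupe libre}, J. London Math. Soc. 46 (1992), 123--139.

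\bibitem[Riv96]{Riv96} I. Rivin, \emph{A characterization of ideal polyhedra in hyperbolic 3-space}, Ann. of Math. 143 (1996), 51--70.

\bibitem[Tuk85]{Tuk85} P. Tukia, \emph{On isomorphisms of geometrically finite M\"obius groups}, Publ. Math. IH\'ES 61 (1985), 171--214.

\bibitem[Tut63]{Tut63} W. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. 13 (1963), 743--767.

\bibitem[Wal68]{Wal68} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem[Whi32]{Whi32} H. Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. 54 (1932), 150--168.

\bibitem[Whi33]{Whi33} H. Whitney, \emph{2-isomorphic graphs}, Amer. J. Math. 55 (1933), 245--254.

\end{thebibliography}
\end{document}
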